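# A short proof of the Chernoff limit for monotone spectral density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Anevski and Soulier on the pointwise limit law of the isotonic regression of the periodogram of a linear process. The proof needs four moments instead of eight, and a weaker summability condition. The same scheme treats the isotonic regression of the log-periodogram of a Gaussian process with possibly long memory, where it corrects the published scale constant.

## 1. Introduction

In many stationary time series the power decreases with the frequency. The spectral density can then be estimated without a bandwidth, by fitting a monotone function to the periodogram. For probability densities and regression functions, monotone fits converge at rate $n^{-1/3}$ with Chernoff's distribution as limit [see Prakasa Rao (1969) and Wright (1981)]. The main theorem of Anevski and Soulier (2011), their Theorem 5, establishes this behavior for the spectral density of a linear process.

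Their proof is the only one we know of. It invokes the limit theory for concave majorants of Anevski and Hössjer (2006), and a uniform estimate of Mikosch and Norvaiša (1997) for the remainder in Bartlett's approximation. It then uses a martingale central limit theorem, and separate maximal bounds for the main term and the remainder.

We keep Bartlett's approximation and the computation of the variance by Parseval's identity. The other steps are replaced as follows.

- The least squares criterion directly reduces the problem to comparing two maxima. No concave majorant appears.
- At each frequency, Bartlett's remainder has mean absolute value $o(n^{-1/3})$, which is already below the error of the estimator. One integration disposes of it on all of $[0,\pi]$, with no uniform limit theorem or maximal inequality.
- Cutting the sample into about $\sqrt n$ blocks makes the main term a sum of independent variables. A single fourth moment bound then gives Lyapunov's condition, tightness and localization.

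The individual devices are classical. The comparison of maxima is a form of the switch relation of Groeneboom (1985), and the dyadic localization is as in Kim and Pollard (1990). Lemma 5, which combines them, is an elementary relative of the general theorems of Anevski and Hössjer (2006) and Westling and Carone (2020). The pointwise remainder estimate is the standard calculation in Brockwell and Davis (1991), Section 10.3. Blocking in spectral estimation goes back to Bartlett (1950); see Rosenblatt (1984) for its use in central limit theorems. For related limit theory of weighted periodograms, which we do not use, see Klüppelberg and Mikosch (1996), Bhansali, Giraitis and Kokoszka (2007) and Giraitis and Koul (2013).

Let $\{X_k\}$ be a centered stationary sequence with spectral density $f$, so that $\mathbb E[X_0X_k]=\int_{-\pi}^\pi e^{ikt}f(t)\,dt$. Its periodogram is
$$I_n(t)=\frac1{2\pi n}\Bigl|\sum_{k=1}^nX_ke^{-ikt}\Bigr|^2 .$$
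Write $\lambda_k=2\pi k/n$ and $k_n(t)=\lfloor nt/2\pi\rfloor$, and let $\gamma$ be Euler's constant.

**Definition 1.** The class $\mathcal F$ consists of the nonincreasing integrable functions on $(0,\pi)$. The isotonic regression of $y\in\mathbb L^2(0,\pi)$ is the left-continuous version of its orthogonal projection on the closed convex cone $\mathcal F\cap\mathbb L^2$.

Anevski and Soulier study two estimators.

(i) $\hat f_n$ is the isotonic regression of $I_n$.

(ii) $\log\tilde f_n$ is the isotonic regression of the step function $t\mapsto\log I_n(\lambda_{k_n(t)})+\gamma$.

Section 2 proves the one property of isotonic regression that we need. Section 3 states the limit theorems and Section 4 proves them. The proof of the main theorem ends with Section 4.1, and Section 4.2 concerns only $\tilde f_n$.

## 2. Characterization of the estimators

**Lemma 1.** *Let $\hat g$ be the isotonic regression of $y\in\mathbb L^2(0,\pi)$. For $t_0\in(0,\pi)$ and $\theta\in\mathbb R$, put*
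$$\Delta=\max_{t_0\le t\le\pi}\int_{t_0}^t(y-\theta)-\max_{0\le t\le t_0}\int_{t_0}^t(y-\theta).$$
*Then $\Delta>0$ implies $\hat g(t_0)>\theta$, which in turn implies $\Delta\ge0$.*

*Proof.* Let $\tau=\sup\{t:\hat g(t)>\theta\}$, with $\sup\emptyset=0$. Since $\hat g$ is a projection, $\int(y-\hat g)(z-\hat g)\le0$ for every $z\in\mathcal F\cap\mathbb L^2$.

The choice $z=\hat g+\mathbf 1_{(0,t]}$ gives $\int_0^t(y-\hat g)\le0$. The choice $z=\hat g-\min\{(\hat g-\theta)_+,\delta\}$ is also allowed, being a nondecreasing function of $\hat g$. Dividing by $\delta$ and letting $\delta\downarrow0$, it gives $\int_0^\tau(y-\hat g)\ge0$. Hence, for all $t$,
$$\int_0^t(y-\theta)\le\int_0^t(\hat g-\theta)\le\int_0^\tau(\hat g-\theta)\le\int_0^\tau(y-\theta).$$
Thus $\tau$ maximizes $t\mapsto\int_{t_0}^t(y-\theta)$. If $\Delta>0$, then $\tau>t_0$, so $\hat g(t_0)>\theta$. If $\hat g(t_0)>\theta$, then $\tau\ge t_0$, so $\Delta\ge0$. ∎

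## 3. Limit distribution results

Let $W$ be a standard Brownian motion indexed by $\mathbb R$. Almost surely, $W(s)-s^2$ has a unique maximizer $\zeta$ [Kim and Pollard (1990), Lemma 2.6]. The law of $\zeta$ is Chernoff's distribution.

### 3.1. The limit law of the estimator $\hat f_n$

**Assumption 1.** We have $X_k=\sum_{j\ge0}a_j\varepsilon_{k-j}$, where the $\varepsilon_k$ are i.i.d. with mean zero and variance one, and
$$\mathbb E[\varepsilon_0^4]<\infty,\qquad\sum_{j\ge1}j^{1/3}|a_j|<\infty .$$

**Remark 1.** Theorem 5 of Anevski and Soulier (2011) assumes $\mathbb E[\varepsilon_0^8]<\infty$ and $\sum_j(j^{1/2}|a_j|+j^{3/2}a_j^2)<\infty$, so it is contained in the next theorem. Since $f$ is even and $2\pi$-periodic, the condition $f'(t_0)<0$ already excludes $t_0=0$ and $t_0=\pi$.

**Theorem 2.** *Suppose that Assumption 1 holds, that $f\in\mathcal F$, and that $f'(t_0)$ exists and is negative at a point $t_0\in(0,\pi)$. Then*
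$$n^{1/3}\{\hat f_n(t_0)-f(t_0)\}\xrightarrow{\mathcal L}2\{-\pi f^2(t_0)f'(t_0)\}^{1/3}\zeta .$$

### 3.2. The limit law of the estimator $\tilde f_n$

**Assumption 2.** The sequence $\{X_k\}$ is Gaussian, and $f\in\mathcal F$ is bounded away from zero and Lipschitz on $[\eta,\pi]$ for every $\eta>0$.

**Remark 2.** When $f'(t_0)<0$, this follows from Assumption 2 of Anevski and Soulier (2011). It allows any monotone integrable singularity at zero.

**Theorem 3.** *Suppose that Assumption 2 holds and that $f'(t_0)$ exists and is negative at a point $t_0\in(0,\pi)$. Then*
$$n^{1/3}\{\log\tilde f_n(t_0)-\log f(t_0)\}\xrightarrow{\mathcal L}2\Bigl(\frac{-\pi^3f'(t_0)}{6f(t_0)}\Bigr)^{1/3}\zeta .$$

The delta method gives the following consequence.

**Corollary 4.** *In the setting of Theorem 3,*
$$n^{1/3}\{\tilde f_n(t_0)-f(t_0)\}\xrightarrow{\mathcal L}2\{-\pi^3f^2(t_0)f'(t_0)/6\}^{1/3}\zeta .$$

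**Remark 3.** Theorem 6 of Anevski and Soulier (2011), whose proof is sketched there, has $\pi^4/3$ in place of $\pi^3/6$. The discrepancy lies in the variance of the limiting Brownian motion. A band of width $n^{-1/3}$ contains about $n^{2/3}/2\pi$ Fourier frequencies. After rescaling, each has weight $2\pi n^{-1/3}$ and carries noise of variance $\pi^2/6$. The total variance is therefore $\pi^3/3$, rather than $2\pi^4/3$. The scales in Corollary 4 and Theorem 2 have ratio $(\pi^2/6)^{1/3}\approx1.18$.

## 4. Proofs of Theorems 2 and 3

We write $\|\cdot\|_p$ for the $\mathbb L^p$ norm of a random variable and $C$ for constants that do not depend on $n$. Three textbook results will be used.

- *Kolmogorov's criterion* [Revuz and Yor (1999), Theorems I.2.1 and XIII.1.8]. For fixed $C$, the continuous processes $Z$ on $[-1,1]$ with $Z(0)=0$ and $\mathbb E|Z(s)-Z(s')|^4\le C|s-s'|^2$ form a tight family in $C[-1,1]$, on which $\mathbb E\sup|Z|$ is bounded.
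- *Lyapunov's theorem.* Sums of independent centered variables converge in law to $N(0,v)$ if the sum of the variances tends to $v$ and the sum of the fourth moments tends to zero.
- *Burkholder's inequality* [Hall and Heyde (1980), Theorem 2.10]. Martingale differences $U_k$ satisfy, with a universal constant,
$$\Bigl\|\sum_kU_k\Bigr\|_4^2\le C\Bigl\|\sum_kU_k^2\Bigr\|_2\le C\sum_k\|U_k\|_4^2. \tag{1}$$

Let $y_n$ be the random function to which isotonic regression is applied. We split it into a deterministic signal, a noise and a remainder, all integrable on $[0,\pi]$:
$$y_n=g+w_n+r_n .$$
Put $d_n=n^{-1/3}$. For a step function $\psi$ on $\mathbb R$ with bounded support, define
$$\psi_n(t)=\psi\Bigl(\frac{t-t_0}{d_n}\Bigr),\qquad Q_n(\psi)=d_n^{-2}\int_0^\pi\psi_nw_n .$$
We use three conditions.

**(C1)** $\mathbb E[Q_n(\psi)^4]\le C(\int\psi^2)^2$, with $C$ independent of $n$ and $\psi$.

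**(C2)** For some $\sigma>0$ and every $\psi$, $\;Q_n(\psi)\xrightarrow{\mathcal L}N(0,\sigma^2\int\psi^2)$.

**(C3)** $\displaystyle\rho_n:=\sup_{0\le t\le\pi}\frac{|\int_{t_0}^tr_n|}{d_n^2+(t-t_0)^2}\to0$ in probability.

**Lemma 5.** *Let $g\in\mathcal F$, $t_0\in(0,\pi)$ and $g'(t_0)=-b<0$. Under (C1)–(C3), the isotonic regression $\hat g_n$ of $y_n$ satisfies*
$$n^{1/3}\{\hat g_n(t_0)-g(t_0)\}\xrightarrow{\mathcal L}\nu\zeta,\qquad\nu=(4\sigma^2b)^{1/3}.$$

*Proof.* Fix $x$ with $\mathbb P(\nu\zeta=x)=0$. For $s$ such that $t_0+d_ns\in[0,\pi]$, let
$$Y_n(s)=d_n^{-2}\int_{t_0}^{t_0+d_ns}\{y_n-g(t_0)-d_nx\}=G_n(s)+Z_n(s)+R_n(s)-xs,$$
where $G_n$, $Z_n$ and $R_n$ are the contributions of $g-g(t_0)$, $w_n$ and $r_n$. Setting $w_n=0$ outside $[0,\pi]$ defines $Z_n$ on $\mathbb R$. For a function $Y$, put $\Delta(Y)=\sup_{s\ge0}Y(s)-\sup_{s\le0}Y(s)$. By Lemma 1,
$$\mathbb P\{\Delta(Y_n)>0\}\le\mathbb P\{\hat g_n(t_0)>g(t_0)+d_nx\}\le\mathbb P\{\Delta(Y_n)\ge0\}. \tag{2}$$

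*Bounded $s$.* By (C1), $\mathbb E|Z_n(s)-Z_n(s')|^4\le C|s-s'|^2$. By (C2) and the Cramér–Wold device, the finite-dimensional laws of $Z_n$ converge to those of $\sigma W$. Kolmogorov's criterion, applied to $L^{-1/2}Z_n(L\,\cdot)$, shows for each $L>0$ that $Z_n\to\sigma W$ in law in $C[-L,L]$, and that
$$\mathbb E\sup_{|s|\le L}|Z_n(s)|\le C\sqrt L, \tag{3}$$
with $C$ independent of $L$. Moreover, $G_n(s)\to-bs^2/2$ locally uniformly, and $|R_n(s)|\le\rho_n(1+s^2)$. So $Y_n$ converges in law in $C[-L,L]$ to
$$Y(s)=\sigma W(s)-bs^2/2-xs .$$

*Large $s$.* For some $\eta>0$, the quotient $\{g(t)-g(t_0)\}/(t-t_0)$ is at most $-b/2$ when $0<|t-t_0|\le\eta$. By monotonicity it is at most $-b\eta/2\pi$ when $|t-t_0|>\eta$. Hence $G_n(s)\le-\kappa s^2$ on its whole domain, for a fixed $\kappa>0$. For $|s|\ge L\ge1$ it follows that
$$\frac{Y_n(s)}{s^2}\le-\kappa+\frac{|x|}L+2\rho_n+\sup_{|u|\ge L}\frac{|Z_n(u)|}{u^2}.$$
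By (3), the last term has mean at most $C\sum_{j\ge0}(2^{j+1}L)^{1/2}(2^jL)^{-2}\le CL^{-3/2}$. When the right side is negative, restricting $Y_n$ to $[-L,L]$ does not change $\Delta(Y_n)$, because $Y_n(0)=0$. Also $Y(s)\to-\infty$ almost surely as $|s|\to\infty$. Letting $n\to\infty$ and then $L\to\infty$, we obtain $\Delta(Y_n)\to\Delta(Y)$ in law.

*The limit.* Up to an additive constant, $Y(s)$ equals $\sigma W(s)-\frac b2(s+x/b)^2$. By stationarity of increments and Brownian scaling, $Y$ has a unique maximizer, distributed as
$$(2\sigma/b)^{2/3}\zeta-x/b=(\nu\zeta-x)/b .$$
This maximizer is almost surely nonzero. By uniqueness, $\Delta(Y)$ is then nonzero and has the same sign. Both bounds in (2) therefore tend to $\mathbb P(\nu\zeta>x)$. ∎

### 4.1. Proof of Theorem 2

Let $A(t)=\sum_{j\ge0}a_je^{-ijt}$. Then $f=|A|^2/2\pi$ is continuous and bounded. Also $f(t_0)>0$, since $f\ge0$ and $f'(t_0)<0$. Take $y_n=I_n$, $g=f$ and
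$$w_n(t)=\frac{2f(t)}n\sum_{1\le j<k\le n}\varepsilon_j\varepsilon_k\cos((k-j)t),\qquad r_n=I_n-f-w_n .$$
Lemmas 6 and 7 below verify (C1)–(C3) with $\sigma^2=2\pi f^2(t_0)$. Lemma 5 then applies with $\nu^3=-8\pi f^2(t_0)f'(t_0)$, which proves the theorem.

**Lemma 6.** *Under Assumption 1, condition (C3) holds.*

*Proof.* Let $J_n(t)=n^{-1/2}\sum_{l=1}^n\varepsilon_le^{-ilt}$, so that $\|J_n(t)\|_2=1$. Define $V_n$ by
$$n^{-1/2}\sum_{k=1}^nX_ke^{-ikt}=n^{-1/2}\sum_{j\ge0}a_je^{-ijt}\sum_{l=1-j}^{n-j}\varepsilon_le^{-ilt}=A(t)J_n(t)+V_n(t).$$
The inner sum differs from $\sqrt nJ_n(t)$ by $2\min(j,n)$ orthonormal terms. Thus
$$d_n^{-1}\sup_t\|V_n(t)\|_2\le\sqrt2\sum_{j\ge1}|a_j|\,n^{1/3}\min(j/n,1)^{1/2}\to0,$$
by dominated convergence, since $n^{1/3}\min(j/n,1)^{1/2}\le j^{1/3}$. Expanding the squares gives
$$r_n=\frac{2\operatorname{Re}(AJ_n\overline{V_n})+|V_n|^2}{2\pi}+\frac fn\sum_{k=1}^n(\varepsilon_k^2-1).$$
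By the Cauchy–Schwarz inequality, $\sup_t\mathbb E|r_n(t)|=o(d_n)+O(n^{-1/2})=o(d_n)$. Since $|u-t_0|\le|t-t_0|$ for $u$ between $t_0$ and $t$,
$$\mathbb E\rho_n\le\int_0^\pi\frac{\mathbb E|r_n(u)|}{d_n^2+(u-t_0)^2}\,du\le\frac\pi{d_n}\sup_u\mathbb E|r_n(u)|\to0 .\qquad∎$$

**Lemma 7.** *Under the hypotheses of Theorem 2, (C1) and (C2) hold with $\sigma^2=2\pi f^2(t_0)$.*

*Proof.* Consider any finite sum $Q=\sum_{j<k}q_{jk}\varepsilon_j\varepsilon_k$. The products $\varepsilon_j\varepsilon_k$, $j<k$, are orthonormal. Applying (1) first in $k$ and then in $j$ gives the familiar inequality of Bonami type
$$\|Q\|_4^2\le C\sum_k\Bigl\|\sum_{j<k}q_{jk}\varepsilon_j\Bigr\|_4^2\le C\sum_{j<k}q_{jk}^2=C\,\mathbb E[Q^2], \tag{4}$$
with constants depending only on $\|\varepsilon_0\|_4$. In our case,
$$Q_n(\psi)=n^{-1/2}\sum_{1\le j<k\le n}c_{k-j}\varepsilon_j\varepsilon_k,\qquad c_h=2d_n^{-1/2}\int_0^\pi f(t)\psi_n(t)\cos(ht)\,dt .$$
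Parseval's identity for the cosine basis reads
$$\frac{c_0^2}2+\sum_{h\ge1}c_h^2=\frac{2\pi}{d_n}\int_0^\pi f^2\psi_n^2 . \tag{5}$$
Hence $\mathbb E[Q_n(\psi)^2]\le\sum_{h\ge1}c_h^2\le2\pi(\sup f)^2\int\psi^2$, and (4) yields (C1).

Now fix $\psi$. Since $c_0=O(d_n^{1/2})$ and $f$ is continuous, (5) gives $\sum_{h\ge1}c_h^2\to\sigma^2\int\psi^2$. Since $f$ is bounded and monotone, the supremum norm and total variation of $f\psi_n$ are bounded in $n$. Integration by parts therefore gives $|c_h|\le Cd_n^{-1/2}/h$ for $h\ge1$.

Let $m=\lceil\sqrt n\,\rceil$ and cut $\{1,\dots,n\}$ into at most $m$ blocks of at most $m$ consecutive integers. Let $B_i$ be the part of $Q_n(\psi)$ in which both $j$ and $k$ lie in the $i$th block. The $B_i$ are independent and centered.

Let $p_h$ count the $j\in\{1,\dots,n\}$ for which $j+h$ is outside the block of $j$. Then $p_h\le\min(mh,n)$, so
$$\beta_n:=\frac1n\sum_{h\ge1}p_hc_h^2\le\frac C{nd_n}\sum_{h\ge1}\frac{\min(mh,n)}{h^2}=O(n^{-1/6}\log n).$$
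By orthonormality,
$$\mathbb E\Bigl[\Bigl(Q_n(\psi)-\sum_iB_i\Bigr)^2\Bigr]\le\beta_n\to0,\qquad\sum_i\mathbb E[B_i^2]=\sum_{h\ge1}c_h^2-\beta_n\to\sigma^2\int\psi^2 .$$
Finally, $\mathbb E[B_i^2]\le Cm/n$, so (4) gives $\sum_i\mathbb E[B_i^4]\le Cm^3/n^2\to0$. Lyapunov's theorem proves (C2). ∎

### 4.2. Proof of Theorem 3

Take $y_n(t)=\log I_n(\lambda_{k_n(t)})+\gamma$ and $g=\log f$, and put
$$v_n=y_n-g,\qquad M_n=\sup_{0\le t\le\pi}\Bigl|\int_{t_0}^tv_n\Bigr| .$$
Let $\xi$ be $\gamma$ plus the logarithm of a standard exponential variable. It has mean zero, variance $\pi^2/6$ and moments of all orders.

In place of the Gaussian moment bounds of Soulier (2001), we couple the ordinates near $t_0$ with independent ones. Comparisons of this kind over the whole frequency range appear in Choudhuri, Ghosal and Roy (2004) and Golubev, Nussbaum and Zhou (2010). We need only an elementary local version, Lemma 8.

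By Lemma 9 below, $\delta_n=(\mathbb EM_n)^{1/3}+n^{-1/6}$ tends to zero, and so does $\mathbb EM_n/\delta_n^2$. Let $S_n=[t_0-\delta_n,t_0+\delta_n]$, for large $n$, and $K_n=\{k_n(t):t\in S_n\}$. Two laws at total variation distance $\epsilon$ can be coupled to agree with probability $1-\epsilon$. So by Lemma 8 there are, on an enlarged probability space, independent copies $\xi_k$ of $\xi$ such that, with probability tending to one,
$$\log\{I_n(\lambda_k)/f(\lambda_k)\}+\gamma=\xi_k\quad\text{for all }k\in K_n . \tag{6}$$
Set $w_n(t)=\xi_{k_n(t)}\mathbf 1_{S_n}(t)$ and $r_n=v_n-w_n$. We check the three conditions.

- We have $Q_n(\psi)=\sum_kq_k\xi_k$ with $q_k=d_n^{-2}\int_{S_n\cap[\lambda_k,\lambda_{k+1})}\psi_n$. The Cauchy–Schwarz inequality on each cell gives $\sum_kq_k^2\le2\pi\int\psi^2$, so (1) yields (C1).
- For fixed $\psi$, the support of $\psi_n$ eventually lies in the interior of $S_n$. The Cauchy–Schwarz inequality is then an equality except on a bounded number of cells, each with error $O(d_n^2)$. Thus $\sum_kq_k^2\to2\pi\int\psi^2$, while $\max_k|q_k|=O(d_n)$. Lyapunov's theorem gives (C2) with $\sigma^2=\pi^3/3$.
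- On the event (6), $|r_n|\le C/n$ on $S_n$, because $\log f$ is Lipschitz near $t_0$. Outside $S_n$ we have $r_n=v_n$. Hence $\rho_n\le C/(nd_n^2)+2M_n/\delta_n^2$ on this event, which gives (C3).

Lemma 5 with $b=-f'(t_0)/f(t_0)$ proves the theorem. It remains to establish the two lemmas.

**Lemma 8.** *Let Assumption 2 hold and fix $\eta>0$. Let $K_n$ be a set of $o(n)$ indices $k$ with $\lambda_k\in[\eta,\pi-\eta]$. The total variation distance between the law of $(I_n(\lambda_k)/f(\lambda_k))_{k\in K_n}$ and that of independent standard exponential variables tends to zero.*

*Proof.* For $k\in K_n\cup(-K_n)$, put
$$D_k=(2\pi n)^{-1/2}\sum_{l=1}^nX_le^{-il\lambda_k},\qquad e_k(u)=(2\pi n)^{-1/2}\sum_{l=1}^ne^{il(u-\lambda_k)} .$$
The $e_k$ are orthonormal in $\mathbb L^2(-\pi,\pi)$, and
$$|e_k(u)|\le\frac{n^{-1/2}}{|\sin((u-\lambda_k)/2)|},\qquad\mathbb E[D_j\overline{D_k}]=\int_{-\pi}^\pi fe_j\overline{e_k}.$$
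The function $f_1=\min\{f,f(\eta/2)\}$ is Lipschitz on the circle, and $f-f_1$ is integrable and vanishes outside $[-\eta/2,\eta/2]$. Write
$$\mathbb E[D_j\overline{D_k}]-f(\lambda_j)\mathbf 1_{\{j=k\}}=\int\{f_1-f_1(\lambda_j)\}e_j\overline{e_k}+\int(f-f_1)e_j\overline{e_k}.$$
The function $\{f_1-f_1(\lambda_j)\}e_j$ is bounded by $Cn^{-1/2}$. By Bessel's inequality, the squared moduli of the first integral therefore sum over $k$ to at most $C/n$. The second integral is bounded by $C/n$.

Since $\inf f>0$, the covariance matrix of $(D_k/\sqrt{f(\lambda_k)})_k$ differs from the identity by a matrix of squared Frobenius norm
$$O(|K_n|/n+|K_n|^2/n^2)=o(1).$$
As $D_{-k}=\overline{D_k}$, a unitary map takes this vector to the real Gaussian vector with coordinates $\sqrt{2/f(\lambda_k)}\,(\operatorname{Re}D_k,\operatorname{Im}D_k)$, $k\in K_n$. The covariance matrix of the latter thus has eigenvalues $1+\mu_i$ with $\sum_i\mu_i^2\to0$. Its Kullback–Leibler divergence from the standard normal law is
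$$\tfrac12\sum_i\{\mu_i-\log(1+\mu_i)\}=O\Bigl(\sum_i\mu_i^2\Bigr).$$
By Pinsker's inequality, the squared total variation distance is at most half of this divergence. The lemma follows, since $I_n(\lambda_k)=|D_k|^2$ and half the squared length of a standard normal pair is standard exponential. ∎

**Lemma 9.** *Under Assumption 2, $\mathbb EM_n\to0$.*

*Proof.* For every $k$, $I_n(\lambda_k)$ is the squared length of a centered Gaussian vector in the plane, and $\mathbb EI_n(\lambda_k)=\int f|e_k|^2\ge\inf f$. One coordinate of this vector has variance at least $\frac12\inf f$, so $\mathbb E[I_n(\lambda_k)^{-1/4}]\le C$. The discrete Parseval identity gives $(2\pi/n)\sum_{k=0}^{n-1}\mathbb EI_n(\lambda_k)=\mathbb E[X_0^2]$. Applying $\log^4x\le C(x+x^{-1/4})$ to $I_n(\lambda_k)$ and to $f$, we obtain
$$\mathbb E\int_0^\pi v_n^4\le C . \tag{7}$$

For distinct $t,t'\in(0,\pi)$, Lemma 8 and the continuity of $f$ show that $(v_n(t),v_n(t'))$ converges in law to a pair $(\xi,\xi')$ of independent copies of $\xi$. Let $T,T'$ be uniform on an interval $\Lambda\subset[0,\pi]$, independent of each other and of the data. Then $v_n(T)v_n(T')\to\xi\xi'$ in law, and these products are bounded in $\mathbb L^2$ by (7). Hence
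$$\mathbb E\Bigl[\Bigl(\int_\Lambda v_n\Bigr)^2\Bigr]=|\Lambda|^2\,\mathbb E[v_n(T)v_n(T')]\to0 .$$
For a finite grid $\Gamma$ of mesh $\eta$ in $[0,\pi]$, the Cauchy–Schwarz inequality gives
$$M_n\le\max_{t\in\Gamma}\Bigl|\int_{t_0}^tv_n\Bigr|+\Bigl(\eta\int_0^\pi v_n^2\Bigr)^{1/2}.$$
Thus $\limsup_n\mathbb EM_n\le C\sqrt\eta$, and $\eta$ is arbitrary. ∎
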